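\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\Zd}{{\mathbb Z}^d}

\begin{document}

\title[Sharp control of weighted stability]{Sharp Control of Weighted Stability for Localized Integral Operators with Measurable Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47G10, 45P05, 47B38, 46H05, 46E30}
\keywords{Integral operator, stability, Muckenhoupt weight, Wiener's lemma, norm-controlled inversion, Beurling algebra, Gronwall inequality}

\begin{abstract}
Let $T$ be an integral operator whose kernel is measurable and dominated by an integrable radially decreasing function $r$. We prove that if $zI-T$ has a lower bound $\beta>0$ on one space $L^p_w$, where $1\le p<\infty$ and $w$ is an $A_p$-weight, then it has a left inverse of the same type and is bounded below on all such spaces. This removes the regularity and singularity assumptions from a theorem of Rim, Shin and Sun. For $p>1$, the norm of the left inverse is at most $C\beta^{-1}\exp(C\|r\|_1/\beta)$. The exponential growth is necessary, and for $p=1$ there is no bound in terms of $\beta$ and $\|r\|_1$. The results hold on metric spaces with a doubling and reverse doubling measure. They imply norm-controlled inversion for the unweighted Beurling algebra of infinite matrices.
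\end{abstract}

\maketitle

\section{Introduction}

For a measurable kernel $K$ on $\Rd\times\Rd$, put
$$r_K(x):=\sup_{|y-y'|\ge|x|}|K(y,y')|,$$
where $|\cdot|$ is the maximum norm. We study the operator
\begin{equation}\label{T.def}
Tf(x):=\int K(x,y)f(y)\,dy
\end{equation}
under the single hypothesis $\|r_K\|_1<\infty$. Bessel potentials satisfy it. So do the operators with kernels $m(x,y)|x-y|^{-d}(2+|\ln|x-y||)^{-2}$, where $m$ is any bounded measurable function.

Let $1\le p<\infty$. The \emph{$A_p$-bound} $A_p(w)$ of a positive locally integrable function $w$ is the supremum over all balls $B$ of
$$\Big(\frac1{|B|}\int_Bw\Big)\Big(\frac1{|B|}\int_Bw^{-1/(p-1)}\Big)^{p-1},$$
the second factor being $\|w^{-1}\|_{L^\infty(B)}$ when $p=1$. We call $w$ an \emph{$A_p$-weight} if $A_p(w)<\infty$. The norm of $L^p_w$ is $\|f\|_{p,w}=(\int|f|^pw)^{1/p}$. An operator $A$ has \emph{stability} on $L^p_w$ if
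$$\beta_{p,w}(A):=\inf\{\|Af\|_{p,w}:\ \|f\|_{p,w}=1\}>0.$$
The subscript $w$ is dropped when $w\equiv1$.

Rim, Shin and Sun \cite[Theorem 1.1]{RSS} proved that the stability of $zI-T$ on $L^p_w$ depends neither on $p\in[1,\infty)$ nor on the $A_p$-weight $w$, provided that
\begin{equation}\label{RSS.eq}
\|r_K\|_1+\sup_{0<\delta\le1}\delta^{-\alpha}\|r_{\omega_\delta(K)}\|_1+\sup_{0<\delta\le1}\delta^{-\alpha}\|r_K\chi_{|\cdot|\le\delta}\|_1<\infty
\end{equation}
for some $\alpha\in(0,1]$. Here $\omega_\delta(K)$ is the modulus of continuity of $K$, restricted to $|x-y|\ge4\delta$. We show that only the first term in \eqref{RSS.eq} is needed, and that for $p>1$ this term controls all the constants.

\begin{thm}\label{main.thm}
Let $\|r_K\|_1<\infty$, $z\in\CC$, $1\le p<\infty$, and let $w$ be an $A_p$-weight. Suppose that $\beta_{p,w}(zI-T)\ge\beta>0$. Then $|z|\ge\beta$, and there is an integral operator $S$, with kernel $\widetilde K$ satisfying $\|r_{\widetilde K}\|_1<\infty$, that has the following properties.
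\begin{itemize}
\item[(i)] The operator $z^{-1}(I+S)$ is a left inverse of $zI-T$ on $L^\infty$, and on $L^t_v$ for every $1\le t<\infty$ and every $A_t$-weight $v$. Hence $zI-T$ has stability on all these spaces.
\item[(ii)] If $p>1$, then $\|r_{\widetilde K}\|_1\le C\exp(C\|r_K\|_1/\beta)$ and
$$\beta_{t,v}(zI-T)\ge C^{-1}(A_t(v))^{-1/t}\,\beta\,\exp(-C\|r_K\|_1/\beta),$$
where $C$ depends only on $d$, $p$ and $A_p(w)$.
\end{itemize}
\end{thm}

The theorem is sharp in three respects, see Proposition \ref{sharp.prop}. The exponential loss occurs for every pair $t\ne p$, even without weights. For $p=1$, no function of $\beta$ and $\|r_K\|_1$ can replace the bound in (ii). Finally, (i) fails for kernels of size $(1+|x-y|)^{-d}$, even if $T$ is bounded on every $L^p$.

\smallskip

We prove Theorem \ref{main.thm} in a more precise and more general form. Let $(X,\rho)$ be a metric space with a Borel measure $\mu$ for which the balls $B_j(x):=\{y:\rho(x,y)<2^j\}$, $j\in\ZZ$, have finite positive measure. Assume that there are $D\ge1$ and $\theta\in(0,1]$ such that
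\begin{equation}\label{RD.eq}
\mu(B_{j+1}(x))\le D\mu(B_j(x)),\qquad \mu(B_j(x))\le D2^{-\theta(i-j)}\mu(B_i(x))
\end{equation}
for all $x\in X$ and $j\le i$. These are the unbounded RD-spaces of \cite{HMY}. They include $\Rd$, Carnot groups and all unbounded Ahlfors regular spaces. Weights, norms and the operator \eqref{T.def} are now taken with respect to $\mu$.

A nonnegative summable sequence $a=(a_j)_{j\in\ZZ}$ is a \emph{majorant} of a kernel $K$ if
\begin{equation}\label{majorant.eq}
|K(x,y)|\le\sum_ja_j\Pi_j(x,y)\quad\text{for }x\ne y,\qquad\text{where }\ \Pi_j(x,y):=\frac{\chi_{B_j(x)}(y)}{\mu(B_j(x))}.
\end{equation}
We count the scales at which $a$ is not small by
\begin{equation}\label{nu.def}
\nu(a):=\sum_j\hat a_j,\qquad\text{where }\ \hat a_j:=\min\Big(1,\ \sup_l2^{-|j-l|}a_l\Big).
\end{equation}

\begin{thm}\label{general.thm}
Let $X$ satisfy \eqref{RD.eq}, let $K$ be a measurable kernel with majorant $a$, and let $z\in\CC$. Suppose that $\beta_{p,w}(zI-T)\ge\beta>0$ for some $1\le p<\infty$ and some $A_p$-weight $w$. Then $|z|\ge\beta$, and conclusion {\rm(i)} of Theorem \ref{main.thm} holds for an integral operator $S$ whose kernel has a majorant $\tilde a$. If $p>1$, then
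\begin{equation}\label{general.eq}
\|\tilde a\|_1\le Ce^{C\nu(a/\beta)},\qquad
\beta_{t,v}(zI-T)\ge C^{-1}(A_t(v))^{-1/t}\beta e^{-C\nu(a/\beta)},
\end{equation}
where $C$ depends only on $D$, $\theta$, $p$ and $A_p(w)$.
\end{thm}

Directly from \eqref{nu.def},
\begin{equation}\label{rates.eq}
\nu(a/\beta)\le\begin{cases}
3\|a\|_1/\beta&\text{always},\\
C_\gamma(M/\beta)^{1/\gamma}&\text{if }a_j\le M(1+|j|)^{-\gamma},\ \gamma>1,\\
C_\alpha\ln(2+M/\beta)&\text{if }a_j\le M2^{-\alpha|j|},\ 0<\alpha\le1.
\end{cases}
\end{equation}
In these three cases the control in \eqref{general.eq} is exponential, subexponential and polynomial respectively.

\smallskip

Let $\sigma_{p,w}(T)$ be the spectrum of $T$ on $L^p_w$, and let $s_{p,w}(T)$ be the set of those $z$ for which $\beta_{p,w}(zI-T)=0$.

\begin{cor}\label{spectrum.cor}
If $K$ has a majorant, then $s_{p,w}(T)=s_2(T)$ and $\sigma_{p,w}(T)=\sigma_2(T)$ for all $1\le p<\infty$ and all $A_p$-weights $w$.
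\end{cor}

It is asked in \cite{RSS} whether \eqref{RSS.eq} forces $s_{p,w}(T)=\sigma_{p,w}(T)$. The unilateral shift shows that it does not, see Proposition \ref{sharp.prop}(iv).

Theorem \ref{general.thm} also gives new information about matrices. Let $\mathcal G$ be an infinite connected graph whose counting measure is doubling for the geodesic distance. A majorant of a matrix $\mathbf M$ on $\mathcal G$ is a nonnegative summable sequence, vanishing for $j<0$, such that \eqref{majorant.eq} holds for all entries, including the diagonal ones. Let $\|\mathbf M\|_{\mathcal B}$ be the infimum of $\|a\|_1$ over all majorants. On $\Zd$ this is equivalent to the norm $\sum_k\sup_{|x-y|\ge|k|}|\mathbf M(x,y)|$ of the Beurling algebra in \cite{Sun}.

\begin{cor}\label{matrix.cor}
Let $1<p<\infty$ and let $w$ be an $A_p$-weight on $\mathcal G$. If $\mathbf M$ has majorant $a$ and $\beta_{p,w}(\mathbf M)\ge\beta>0$, then $\mathbf M$ has a left inverse $\mathbf N$ with $\|\mathbf N\|_{\mathcal B}\le C\beta^{-1}e^{C\nu(a/\beta)}$. In particular, if $\mathbf M$ is invertible on $\ell^p_w$ and $\|\mathbf M^{-1}\|$ is the operator norm there, then
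$$\|\mathbf M^{-1}\|_{\mathcal B}\le C\|\mathbf M^{-1}\|\exp\big(C\|\mathbf M\|_{\mathcal B}\|\mathbf M^{-1}\|\big).$$
Here $C$ depends only on $p$, $A_p(w)$ and the doubling constant.
\end{cor}

We now compare these results with earlier work. For matrices on $\Zd$, the analogue of Theorem \ref{main.thm}(i) is due to Sun \cite{Sun}. For measurable kernels dominated by an integrable convolution kernel, Kurbatov proved that invertibility of $I+T$ on unweighted $L^p$ is independent of $p$, and that the inverse has the same form \cite{Kurbatov,KK}. Stability and inversion for kernels with H\"older regularity are studied in \cite{FSS14,RSS,SS09}, and stability on normal spaces of homogeneous type in \cite{FS}.

The closest quantitative results are those of Shin and Sun \cite{SS19} and Fang, Shin and Sun \cite{FSS21}; see also \cite{GK} and the survey \cite{SS20}. They give polynomial control of stability bounds and inverses in the Beurling algebras $\mathcal B_{r,\alpha}$ on a graph of dimension $d$, when $\alpha>d(1-1/r)$. Such matrices fall under the third case of \eqref{rates.eq}. In that case \cite{FSS21,SS19} also give explicit degrees, treat $p=1$ and finite graphs, and estimate the stronger norm of $\mathcal B_{r,\alpha}$; we do not recover these refinements.

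To our knowledge, no bound depending only on the norms was known at the endpoint $r=1$, $\alpha=0$, which is the case of Theorem \ref{main.thm}(ii) and Corollary \ref{matrix.cor}. In fact, the introduction of \cite{SS19} states, with a reference to Stafney \cite{Stafney}, that $\mathcal B_{1,0}$ on $\ZZ$ has no norm-controlled inversion on $\ell^2$. Stafney's theorem, like the related result of Nikolski \cite{Nikolski}, concerns the larger Wiener algebra. Corollary \ref{matrix.cor} shows that it does not carry over to the Beurling algebra.

As in \cite{FSS21,RSS,Sun}, we use Sj\"ostrand's commutators with cutoff functions \cite{Sjostrand}, and as in \cite{FSS21} we aim at a pointwise bound for $f$ in terms of $(zI-T)f$. Those papers use one large cutoff scale, whose size depends on the tail of the kernel. We use all dyadic scales and link them by a Gronwall inequality. To pass to smaller exponents, we solve the transposed equation by a nonlinear variational problem. The estimate for its solution is modeled on the iteration of Caccioppoli inequalities with tails in nonlinear potential theory, see for instance \cite{KMS}. The slowly varying sequences that we use are a variant of Tao's frequency envelopes \cite{Tao}.

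\smallskip

Section \ref{prelim.sec} contains estimates for averages and commutators. Theorems \ref{main.thm} and \ref{general.thm} and their corollaries are proved in Section \ref{stability.sec}, and the examples are given in Section \ref{sharp.sec}. The appendix collects the inequalities for sequences on which the proofs depend.

\smallskip

We write $q'=q/(q-1)$, $w(B)=\int_Bw\,d\mu$ and
$$E_jf(x):=\int\Pi_j(x,y)|f(y)|\,d\mu(y).$$
Unless stated otherwise, $C$ denotes a constant that depends only on $D,\theta,p$ and $A_p(w)$ and may change from line to line. It never depends on $z$, $K$ or $a$.

\section{Preliminary}\label{prelim.sec}

In this section $X$ satisfies \eqref{RD.eq}, $K$ has majorant $a$, and $w$ is an $A_p$-weight with $1\le p<\infty$. We first treat the boundedness of $T$, then its commutators with cutoff functions, and finally weighted averages. By \eqref{RD.eq}, $X$ is separable and points have measure zero, so $\mu$ is $\sigma$-finite and nonatomic. We write $T=\sum_iT_i$, where $T_i$ has the kernel $K_i=Ka_i\Pi_i/\sum_la_l\Pi_l$, taken to be zero on the diagonal and where the denominator vanishes. Thus $|K_i|\le a_i\Pi_i$.

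\subsection{Boundedness of localized integral operators}
By H\"older's inequality, an $A_t$-weight $v$ satisfies
\begin{equation}\label{Ap.eq}
v(B)\Big(\frac1{\mu(B)}\int_B|f|\,d\mu\Big)^t\le A_t(v)\int_B|f|^tv\,d\mu
\end{equation}
for every ball $B$. In particular $v\,d\mu$ is doubling.

\begin{prop}\label{average.prop}
For $i,j\in\ZZ$, $1\le t<\infty$ and every $A_t$-weight $v$,
\begin{gather}
\Pi_j(y,x)\le D\Pi_j(x,y),\qquad E_jf\le DE_{j+1}f,\label{E1.eq}\\
E_jf(y)\le D^2E_{j+1}f(x)\quad\text{if }y\in B_j(x),\label{E2.eq}\\
E_jE_if\le D^2E_{\max(i,j)+1}f,\label{E3.eq}\\
\|E_jf\|_{t,v}\le D^6(A_t(v))^{1/t}\|f\|_{t,v}.\label{E4.eq}
\end{gather}
Consequently the norm of $T$ on $L^t_v$ is at most $D^6(A_t(v))^{1/t}\|a\|_1$.
\end{prop}

\begin{proof}
If $y\in B_j(x)$, then $B_j(x)\subset B_{j+1}(y)$ and $B_j(y)\subset B_{j+1}(x)\subset B_{j+2}(y)$. With doubling, this gives \eqref{E1.eq} and \eqref{E2.eq}. For $i\ge j$, \eqref{E3.eq} follows from \eqref{E2.eq}. For $i<j$, Fubini's theorem and \eqref{E1.eq} give $\int_{B_j(x)}E_if\le D\int_{B_{j+1}(x)}|f|$, which again yields \eqref{E3.eq}.

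Let $\{x_n\}$ be a maximal $2^j$-separated set. The balls $B_j(x_n)$ cover $X$, and no point lies in more than $D^4$ of the balls $B_{j+1}(x_n)$. By \eqref{E2.eq} and \eqref{Ap.eq},
$$\int_{B_j(x_n)}(E_jf)^tv\le D^{2t}A_t(v)\int_{B_{j+1}(x_n)}|f|^tv.$$
Summing over $n$ proves \eqref{E4.eq}. The last assertion follows from $|Tf|\le\sum_ja_jE_jf$.
\end{proof}

\begin{prop}\label{z.prop}
For every $z\in\CC$ we have $\beta_{p,w}(zI-T)\le|z|$.
\end{prop}

\begin{proof}
Fix a ball $B$. As $\mu$ is nonatomic, there is a Rademacher sequence $f_n$ on $B$, that is, an orthogonal sequence with $|f_n|=\chi_B$. It tends to zero weak$^*$ in $L^\infty$. Since $K(x,\cdot)\in L^1$, we get $Tf_n\to0$ pointwise. Also $|Tf_n|\le\sum_ja_jE_j\chi_B\in L^p_w$. Hence $\|Tf_n\|_{p,w}\to0$, whereas $\|f_n\|_{p,w}=w(B)^{1/p}$.
\end{proof}

\subsection{Commutators with cutoff functions}
Fix $x\in X$ and $j\in\ZZ$, abbreviate $B_i=B_i(x)$, and set
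\begin{equation}\label{psi.def}
\psi(y):=\max\big(\min(2-2^{-j}\rho(x,y),1),0\big).
\end{equation}
Then $\chi_{B_j}\le\psi\le\chi_{B_{j+1}}$, and $\psi$ has Lipschitz constant at most $2^{-j}$. Put $[T,\psi]f=T(\psi f)-\psi Tf$.

\begin{prop}\label{comm.prop}
Let $1<q<\infty$, $f\in L^q$ and $u\in L^{q'}$. Then
\begin{equation}\label{comm1.eq}
|[T_i,\psi]f|\le\begin{cases}
a_i2^{i-j}\chi_{B_{j+2}}E_i(\chi_{B_{j+2}}f),&i\le j,\\
Ca_i\big(E_{i+1}f(x)\chi_{B_{j+1}}+E_{i+1}(\psi f)(x)\chi_{B_{i+1}}\big),&i>j.
\end{cases}
\end{equation}
Moreover, with $\Gamma_i:=\min\{E_{j+2}(uE_if)(x),E_{j+2}(fE_iu)(x)\}$,
\begin{multline}\label{comm2.eq}
\frac1{\mu(B_j)}\int|u\,[T,\psi]f|\,d\mu\le C\sum_{i\le j}a_i2^{i-j}\Gamma_i\\
+C\sum_{i>j}a_i\big(E_{j+1}u(x)E_{i+1}f(x)+E_{i+1}u(x)E_{j+1}f(x)\big).
\end{multline}
\end{prop}

\begin{proof}
The kernel of $[T_i,\psi]$ is $K_i(y,y')(\psi(y')-\psi(y))$. For $i\le j$ it is bounded by $a_i2^{i-j}\Pi_i(y,y')$, and it vanishes unless $y,y'\in B_{j+2}$.

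Let $i>j$, so that $B_{j+1}\subset B_i$. The term $\psi T_if$ is estimated by \eqref{E2.eq}. For the term $T_i(\psi f)$ we use that, when $y'\in B_{j+1}$,
$$\Pi_i(y,y')\le D\Pi_i(y',y)\le D^3\chi_{B_{i+1}}(y)/\mu(B_{i+1}).$$
This proves \eqref{comm1.eq}. Integrating against $|u|$ gives \eqref{comm2.eq}; the second expression in $\Gamma_i$ comes from Fubini's theorem and \eqref{E1.eq}.
\end{proof}

\subsection{Weighted averages}
We use the reverse H\"older inequality on doubling metric measure spaces, see \cite[Chapter I]{ST} and \cite{HPR}. It says that for an $A_t$-weight $v$ there are $\delta,C_0>0$, depending only on $D$, $t$ and $A_t(v)$, such that
\begin{equation}\label{RH.eq}
\Big(\frac1{\mu(B)}\int_Bv^{1+\delta}d\mu\Big)^{1/(1+\delta)}\le C_0\frac{v(B)}{\mu(B)}\quad\text{for all balls }B.
\end{equation}
Define $W_jf(x):=w(B_j(x))^{-1/p}\|f\chi_{B_j(x)}\|_{p,w}$.

\begin{prop}\label{weight.prop}
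There are $q\in[2,\infty)$ and $\epsilon\in[0,1]$, depending only on $D,\theta,p$ and $A_p(w)$, with $\epsilon>0$ if $p>1$, such that
\begin{equation}\label{W1.eq}
E_jf\le CW_jf,\qquad W_jf\le CW_{j+1}f,\qquad W_jf\le C\big(E_j(|f|^q)\big)^{1/q},
\end{equation}
and such that, if $i>j$ and $f$ vanishes outside $B_{j+1}(x)$,
\begin{equation}\label{W2.eq}
w(B_{i+1}(x))^{1/p}E_{i+1}f(x)\le C2^{-\epsilon(i-j)}\|f\|_{p,w}.
\end{equation}
\end{prop}

\begin{proof}
The first two inequalities in \eqref{W1.eq} follow from \eqref{Ap.eq}. The third follows from H\"older's inequality and \eqref{RH.eq} for $w$, with $q=\max(2,p(1+\delta)/\delta)$.

For $p=1$, \eqref{W2.eq} with $\epsilon=0$ is \eqref{Ap.eq}. For $p>1$, let $\tilde w=w^{-1/(p-1)}$, an $A_{p'}$-weight with bound $(A_p(w))^{1/(p-1)}$. By H\"older's inequality and the $A_p$ condition, the left side of \eqref{W2.eq} is at most $C(\tilde w(B_{j+1})/\tilde w(B_{i+1}))^{1/p'}\|f\|_{p,w}$. If $\tilde\delta$ is the exponent in \eqref{RH.eq} for $\tilde w$, then
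$$\frac{\tilde w(B_{j+1})}{\tilde w(B_{i+1})}\le C\Big(\frac{\mu(B_{j+1})}{\mu(B_{i+1})}\Big)^{\tilde\delta/(1+\tilde\delta)},$$
and \eqref{RD.eq} completes the proof.
\end{proof}

\section{Stability of localized integral operators}\label{stability.sec}

Assume the hypotheses of Theorem \ref{general.thm}. After dividing $z$, $K$ and $a$ by $\beta$, we have
\begin{equation}\label{normal.eq}
\|Af\|_{p,w}\ge\|f\|_{p,w}\quad\text{for all }f\in L^p_w,\qquad\text{where }A:=zI-T.
\end{equation}
Then $|z|\ge1$ by Proposition \ref{z.prop}. Put $\nu=\nu(a)$, and let $q$ be as in Proposition \ref{weight.prop}.

A summable sequence $b$ is called \emph{regular} if $0\le b_j\le1$ and $b_{j\pm1}\le2b_j$ for all $j$. For such $b$, for $\Lambda\ge0$ and for a nonnegative sequence $y$, define
\begin{equation}\label{V.def}
b(i,j):=\sum_{\min(i,j)\le l<\max(i,j)}b_l,\qquad (V^b_\Lambda y)_j:=\sum_{i>j}b_ie^{\Lambda b(j,i)}y_i.
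\end{equation}

The proof rests on three lemmas, in each of which \eqref{normal.eq} is assumed. The constants $\Lambda_0$ and $\Lambda_1$ in them have the same dependence as $C$. The first lemma removes the weight, at the price of raising the exponent to $q$.

\begin{lem}\label{one.lem}
Let $1\le p<\infty$. There is a regular sequence $b\ge\hat a$ with $\|b\|_1\le C\nu$ such that
\begin{equation}\label{one.eq}
(E_jf)^q\le CE_{j+1}(|Af|^q)+C\sum_{i>j}b_ie^{\Lambda_0b(j,i)}E_i(|Af|^q)
\end{equation}
everywhere on $X$, for all $f\in L^q$ and $j\ge J$. Here $J=-\infty$ if $p>1$, and $J$ is an integer independent of $f$ if $p=1$. Moreover, $A$ has stability on $L^q$.
\end{lem}

The second lemma gives locally bounded solutions of the transposed equation. It is essential that their averages at the scale of the data are bounded independently of $\nu$.

\begin{lem}\label{two.lem}
Let $1<p<\infty$. There is a regular sequence $c\ge\hat a$ with $\|c\|_1\le C\nu$ and the following property. If $c_m<1$, $x_0\in X$ and $k$ is measurable with $|k|\le\chi_{B_m(x_0)}$, then there is $u\in L^{q'}$ such that
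\begin{equation}\label{dual.eq}
\int u\,A\varphi\,d\mu=\int k\varphi\,d\mu\quad\text{for all }\varphi\in L^q,
\end{equation}
and such that, for all $x\in B_{m+2}(x_0)$,
\begin{equation}\label{two.eq}
E_ju(x)\le\begin{cases}Ce^{\Lambda_1c(j,m)},&j\le m,\\ C2^{-\theta(j-m)/2},&j\ge m.\end{cases}
\end{equation}
Moreover, $|u|\le Ce^{C\nu}$ almost everywhere on $B_{m+2}(x_0)$.
\end{lem}

The third lemma lowers the exponent from $q$ to $1$.

\begin{lem}\label{three.lem}
Let $1<p<\infty$. There is a nonnegative sequence $\tilde a$ with $\|\tilde a\|_1\le Ce^{C\nu}$ such that
\begin{equation}\label{three.eq}
|Tf|\le\sum_j\tilde a_jE_j(Af)\quad\text{almost everywhere, for all }f\in L^q.
\end{equation}
\end{lem}

We first deduce the results of the introduction from these lemmas.

\begin{proof}[Proof of Theorem \ref{general.thm}]
The inequality $|z|\ge\beta$ is Proposition \ref{z.prop}. If $p=1$, Lemma \ref{one.lem} shows that $A$ has stability on unweighted $L^q$ with $1<q<\infty$. It therefore suffices to treat $p>1$.

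Take $\tilde a$ from Lemma \ref{three.lem}, put $\Theta=\sum_j\tilde a_j\Pi_j$, and give $X\times X$ the $\sigma$-finite measure $\Theta\,d\mu\,d\mu$. Consider the finite sums
$$\Psi(x,y)=\sum_n\chi_{\Omega_n}(x)(Af_n)(y),$$
where the $\Omega_n$ are disjoint bounded Borel sets and $f_n\in L^q$. By \eqref{E4.eq} they form a linear subspace of $L^1(\Theta\,d\mu\,d\mu)$, and by \eqref{three.eq},
$$\Big|\sum_n\int_{\Omega_n}Tf_n\,d\mu\Big|\le\iint|\Psi|\,\Theta\,d\mu\,d\mu.$$
Hence $\Psi\mapsto\sum_n\int_{\Omega_n}Tf_n$ is a well-defined linear functional of norm at most one. By the Hahn--Banach theorem it equals $\iint\Psi\widetilde K\,d\mu\,d\mu$ for some measurable $\widetilde K$ with $|\widetilde K|\le\Theta$. The operator $S$ with kernel $\widetilde K$ thus satisfies $SA=T$ on $L^q$, that is,
$$z^{-1}(I+S)A=I.$$
This identity is unaffected by the normalization \eqref{normal.eq}. It holds for bounded functions with bounded support, so it extends to $L^t_v$ by density and to $L^\infty$ by dominated convergence. Proposition \ref{average.prop}, applied to $S$, together with $|z|\ge\beta$ gives \eqref{general.eq}.
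\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
On $\Rd$, \eqref{RD.eq} holds with $D=2^d$ and $\theta=1$, and $\Pi_j(x,y)=2^{-(j+1)d}\chi_{|x-y|<2^j}$. Let $a_j$ be $2^{(j+1)d}$ times the value of $r_K$ on $|x|=2^{j-1}$. Then \eqref{majorant.eq} holds. Integrating $r_K$ over the shells $2^{j-2}<|x|\le2^{j-1}$ gives $\|a\|_1\le2^{d+1}\|r_K\|_1$. Conversely, $\|r_{\widetilde K}\|_1\le\|\tilde a\|_1$ for every majorant $\tilde a$ of $\widetilde K$. Now apply Theorem \ref{general.thm} and the first case of \eqref{rates.eq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spectrum.cor}]
The first equality is contained in Theorem \ref{general.thm}. If $zI-T$ is invertible on one space $L^p_w$, then its left inverse $z^{-1}(I+S)$ is also a right inverse there. By density of the bounded functions with bounded support, it is a right inverse on every $L^t_v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{matrix.cor}]
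Let $D_0$ be the doubling constant of $\mathcal G$. Given a vertex $x$ and $j\ge0$, pick $y$ with $\rho(x,y)=2^{j+1}$. The balls $B_j(x)$ and $B_j(y)$ are disjoint subsets of $B_{j+2}(x)$, and $B_j(x)\subset B_{j+2}(y)$. Thus $\#B_{j+2}(x)\ge(1+D_0^{-2})\#B_j(x)$. It follows that $X=\mathcal G\times[0,1)$, with the maximum metric and the product measure, satisfies \eqref{RD.eq}. The weight $w$ has the same $A_p$-bound on $X$.

Let $P$ be averaging in the second variable, a contractive projection of $L^p_w(X)$ onto $\ell^p_w$. The operator $T=(\beta I-\mathbf M)P$ has majorant $a+\beta\chi_{\{0\}}$, and $A=\beta I-T$ satisfies $PA=\mathbf MP$ and $(I-P)A=\beta(I-P)$. Therefore $\beta_{p,w}(A)\ge\beta/3$. Also $\nu(3a/\beta+3\chi_{\{0\}})\le3\nu(a/\beta)+9$.

Let $S$ be given by Theorem \ref{general.thm}. The restriction $\mathbf N$ of $\beta^{-1}P(I+S)$ to $\ell^p_w$ is a left inverse of $\mathbf M$. The terms $\tilde a_j\Pi_j$ with $j<0$ contribute at most $\tilde a_j$ each, and only to the diagonal of $PSP$. Hence $\|\mathbf N\|_{\mathcal B}\le\beta^{-1}(1+\|\tilde a\|_1)$.
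\end{proof}

\subsection{Proof of Lemma \ref{one.lem}}
Let $f\in L^q$ and $g=Af$. Fix $x$ and $j$, and let $\psi$ be as in \eqref{psi.def}. All averages below are evaluated at $x$. By \eqref{W1.eq}, $\psi f\in L^p_w$. Apply \eqref{normal.eq} to $\psi f$ and use
\begin{equation}\label{local.eq}
A(\psi f)=\psi Af-[T,\psi]f.
\end{equation}
By \eqref{comm1.eq}, \eqref{E4.eq} and Proposition \ref{weight.prop},
\begin{align*}
\|\psi f\|_{p,w}\le{}&Cw(B_j)^{1/p}\Big(W_{j+1}g+\sum_{i\le j}a_i2^{i-j}W_{j+2}f+\sum_{i>j}a_iW_{i+1}f\Big)\\
&+C\sum_{i>j}a_i2^{-\epsilon(i-j)}\|\psi f\|_{p,w}.
\end{align*}
If $p>1$, then $\epsilon>0$, and in the last term we use $\|\psi f\|_{p,w}\le Cw(B_j)^{1/p}W_{j+2}f$. If $p=1$, we choose $J$ with $C\sum_{i>J}a_i\le1/2$, absorb the last term for $j\ge J$, and then redefine $\epsilon=1$. In both cases, for $j\ge J$,
\begin{equation}\label{one.pf1}
W_jf\le CW_{j+1}g+C\sum_ia_i2^{-\epsilon|i-j|}W_{j+2}f+C\sum_{i>j}a_iW_{i+1}f.
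\end{equation}

Let $b$ be the $(\epsilon,1)$-envelope of $\hat a$ given by Proposition \ref{envelope.prop}, and write $y_i=W_if$. We claim that
\begin{equation}\label{one.pf2}
y_j\le CW_{j+1}g+C(V^b_1y)_j\quad\text{for all }j\ge J.
\end{equation}
If $b_j<1$, then \eqref{a.eq} for $\hat a$ and \eqref{envelope.eq} give $\sum_ia_i2^{-\epsilon|i-j|}\le2b_j$, while \eqref{a.eq} for $b$ gives $a_i\le2b_ie^{b(j,i)}$. So \eqref{one.pf2} follows from \eqref{one.pf1} and Proposition \ref{gronwall.prop}(a). If $b_j=1$, then $y_j\le Cb_jy_{j+1}$ by \eqref{W1.eq}, and \eqref{one.pf2} holds again.

By \eqref{W1.eq}, $y_i\le C\mu(B_i)^{-1/q}\|f\|_q$, so $y_i$ stays bounded as $i\to\infty$. Proposition \ref{gronwall.prop}(d) and (a) now yield
$$W_jf\le CW_{j+1}g+C\sum_{i>j}b_ie^{Cb(j,i)}W_ig.$$
Taking $q$-th powers by Proposition \ref{gronwall.prop}(b) and using \eqref{W1.eq}, we obtain \eqref{one.eq}.

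It remains to prove stability on $L^q$. Choose an integer $J'$ with $D^6\sum_{j<J'}a_j\le1/2$. Integrate \eqref{one.eq} over $X$, and use \eqref{E1.eq} for the finitely many $j$ with $J'\le j<J$. This gives $\|E_jf\|_q\le C'\|g\|_q$ for all $j\ge J'$, where $C'$ may depend on $a$ but not on $f$ or $j$. Since $|z|\ge1$, we have $|f|\le|g|+\sum_ja_jE_jf$. Hence, by \eqref{E4.eq},
$$\|f\|_q\le(1+C'\|a\|_1)\|g\|_q+\tfrac12\|f\|_q,$$
and the lemma is proved.\qed

\subsection{Proof of Lemma \ref{two.lem}}
Take $b$ and $\Lambda_0$ from Lemma \ref{one.lem}, put $\Lambda=\max(2q,\Lambda_0)+1$, and let $c$ be the $(\theta,\Lambda+1)$-envelope of $b$. Then $c\ge b$, $\|c\|_1\le C\nu$, and
\begin{equation}\label{c.eq}
\sum_ib_ie^{(\Lambda+1)b(i,j)}2^{-\theta|i-j|}\le c_j\quad\text{whenever }c_j<1.
\end{equation}

Let $m$, $x_0$ and $k$ be as in the lemma. The functional
$$f\mapsto\frac1q\|Af\|_q^q-\operatorname{Re}\int kf\,d\mu$$
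is convex and continuous on the reflexive space $L^q$. It is coercive because $A$ has stability on $L^q$. Let $f$ be a minimizer, and put
$$u:=|Af|^{q-2}\,\overline{Af},\qquad h:=|Af|^q=|u|^{q'}=u\,Af\in L^1.$$
The Euler--Lagrange equation, tested with $\varphi$ and $\sqrt{-1}\,\varphi$, is \eqref{dual.eq}. For a given point $x$ we write
$$F_i=E_if(x),\qquad U_i=E_iu(x),\qquad H_i=E_ih(x).$$
Since $U_i\le H_i^{1/q'}$, the task is to estimate $H_i$.

We begin with the scales $i\ge m$. Let $\eta=\|h\|_1/\mu(B_m(x_0))$. Taking $\varphi=f$ in \eqref{dual.eq} gives $\eta\le E_mf(x_0)$. By \eqref{RD.eq}, $E_ih(x_0)\le D2^{-\theta(i-m)}\eta$ for $i\ge m$. Thus \eqref{one.eq} and \eqref{c.eq}, both with $j=m$, give $\eta^q\le C\eta$, and so $\eta\le C$. For $x\in B_{m+2}(x_0)$ we have $\mu(B_m(x_0))\le D^3\mu(B_m(x))$. Therefore
\begin{equation}\label{large.eq}
H_i\le C2^{-\theta(i-m)}\quad\text{for }i\ge m\text{ and }x\in B_{m+2}(x_0).
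\end{equation}

For the smaller scales we need an inequality of Caccioppoli type.

\smallskip
{\bf Claim}: \emph{For all $x\in X$ and $j\in\ZZ$,}
\begin{equation}\label{claim.eq}
H_j\le\tfrac12H_{j+3}+C+Cc_jH_{j+3}+C(V^b_\Lambda H)_j.
\end{equation}

Granting the claim, fix $x\in B_{m+2}(x_0)$. Put $\Phi_j=\sup_{i\ge j}H_i<\infty$ for $j\le m$, and $\Phi_j=0$ for $j>m$. For $j\le m$, \eqref{large.eq} and \eqref{c.eq} give
$$\sum_{i>m}b_ie^{\Lambda b(j,i)}H_i\le Ce^{\Lambda b(j,m)}\sum_{i>m}b_ie^{\Lambda b(m,i)}2^{-\theta(i-m)}\le Ce^{\Lambda c(j,m)}.$$
The term $c_jH_{j+3}$ is at most $C$ if $j+3>m$, and at most $8(V^c_\Lambda\Phi)_j$ otherwise. Hence
$$H_j\le\tfrac12\Phi_j+Ce^{\Lambda c(j,m)}+C(V^c_\Lambda\Phi)_j\quad\text{for }j\le m.$$
The right side is nonincreasing in $j\le m$. After enlarging $C$, it also dominates every $H_i$ with $i>m$. It therefore dominates $\Phi_j$, and we conclude that
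$$\Phi_j\le Ce^{\Lambda c(j,m)}\chi_{\{j\le m\}}+C(V^c_\Lambda\Phi)_j\quad\text{for all }j\in\ZZ.$$
By Proposition \ref{gronwall.prop}(d) and (a), for $j\le m$,
$$H_j\le\Phi_j\le Ce^{Cc(j,m)}\Big(1+\sum_{j<i\le m}c_i\Big)\le Ce^{\Lambda_1c(j,m)}.$$
As $1/2\le1/q'\le1$, this and \eqref{large.eq} prove \eqref{two.eq}.

Next, \eqref{dual.eq} means that $zu(y)=k(y)+\int K(x,y)u(x)\,d\mu(x)$ for almost every $y$. By \eqref{E1.eq}, \eqref{two.eq} and Proposition \ref{hat.prop},
$$|u|\le1+D\sum_ja_jE_ju\le1+C\|a\|_1e^{\Lambda_1\|c\|_1}\le Ce^{C\nu}$$
almost everywhere on $B_{m+2}(x_0)$.

\smallskip

We now prove the claim. If $c_j=1$, it follows from $H_j\le D^3H_{j+3}$. So let $c_j<1$. Then $b_j<1$, and $a_i\le2b_ie^{b(i,j)}$ for all $i$ by \eqref{a.eq}. Define the finite numbers
$$R:=(V^b_\Lambda H)_j,\qquad Y:=H_{j+3}+R.$$
With $\psi$ as in \eqref{psi.def}, \eqref{local.eq} and \eqref{dual.eq} give
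$$\int\psi h=\int u\,\psi Af=\int k\psi f+\int u\,[T,\psi]f.$$
Thus, by \eqref{comm2.eq},
\begin{equation}\label{claim.pf1}
H_j\le CF_{j+1}+C\sum_{i\le j}a_i2^{i-j}\Gamma_i+CU_{j+1}\sum_{i>j}a_iF_{i+1}+CF_{j+1}\sum_{i>j}a_iU_{i+1}.
\end{equation}

From \eqref{one.eq} and \eqref{E1.eq} we have
\begin{equation}\label{claim.pf2}
F_{j+1}^q\le CY,\qquad U_{j+1}^{q'}\le CY.
\end{equation}
For the two tails, Proposition \ref{gronwall.prop}(a)--(c) and \eqref{one.eq} give
\begin{equation}\label{claim.pf3}
\begin{split}
\Big(\sum_{i>j}a_iF_{i+1}\Big)^q&\le C\big(V^b_{2q}(F^q)\big)_j\le C(V^b_{2q}H)_j+C(V^b_{2q}V^b_{\Lambda_0}H)_j\le CR,\\
\Big(\sum_{i>j}a_iU_{i+1}\Big)^{q'}&\le C(V^b_{2q'}H)_j\le CR.
\end{split}
\end{equation}

Now let $i\le j$. Young's inequality gives $\Gamma_i\le H_{j+2}+E_{j+2}((E_if)^q)(x)$. We average \eqref{one.eq}, taken at scale $i$, over $B_{j+2}(x)$. By \eqref{E3.eq} and \eqref{E1.eq}, $E_{j+2}E_lh(x)$ is at most $CH_{j+3}$ for $l\le j+1$, and at most $CH_{l+2}$ for $l>j$. Hence
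\begin{align*}
\Gamma_i&\le C\Big(1+\sum_{i<l\le j}b_le^{\Lambda_0b(i,l)}\Big)H_{j+3}+Ce^{\Lambda_0b(i,j)}\sum_{l>j}b_le^{\Lambda_0b(j,l)}H_{l+2}\\
&\le Ce^{\Lambda b(i,j)}Y,
\end{align*}
where we used Proposition \ref{gronwall.prop}(a) and $\Lambda\ge\Lambda_0+1$. Since $\theta\le1$, \eqref{c.eq} yields
\begin{equation}\label{claim.pf4}
\sum_{i\le j}a_i2^{i-j}\Gamma_i\le CY\sum_{i\le j}b_ie^{(\Lambda+1)b(i,j)}2^{i-j}\le Cc_jY.
\end{equation}
Insert \eqref{claim.pf2}--\eqref{claim.pf4} into \eqref{claim.pf1} and apply Young's inequality:
\begin{align*}
H_j&\le CY^{1/q}+Cc_jY+CY^{1/q'}R^{1/q}+CY^{1/q}R^{1/q'}\\
&\le\tfrac12Y+C+Cc_jY+CR.
\end{align*}
This is \eqref{claim.eq}, and the lemma is proved.\qed

\subsection{Proof of Lemma \ref{three.lem}}
Take $c$ and $\Lambda_1$ from Lemma \ref{two.lem}, and let $\gamma$ be the $(\theta/2,\Lambda_1+1)$-envelope of $c$. Then $\gamma\ge c$ and $\|\gamma\|_1\le C\nu$. Fix $f\in L^q$ and $x\in X$, and write $F_i=E_if(x)$ and $G_i=E_i(Af)(x)$. We show that
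\begin{equation}\label{three.pf1}
F_m\le Ce^{C\nu}G_{m+1}+C(V^\gamma_1F)_m\quad\text{for all }m\in\ZZ.
\end{equation}

If $\gamma_m=1$, this follows from $F_m\le D\gamma_mF_{m+1}$. Let $\gamma_m<1$, so that $c_m<1$. Choose $k$ with $|k|\le\chi_{B_m(x)}$ and $kf=|f|\chi_{B_m(x)}$. Let $u$ be given by Lemma \ref{two.lem} with $x_0=x$, and let $\psi$ be the cutoff \eqref{psi.def} with $j=m$. By \eqref{dual.eq} and \eqref{local.eq},
$$\mu(B_m(x))F_m=\int k\psi f=\int u\,\psi Af-\int u\,[T,\psi]f.$$
In the first integral on the right we use $|u|\le Ce^{C\nu}$. In the second we use \eqref{comm2.eq} with $\Gamma_i\le E_{m+2}(fE_iu)(x)$, followed by \eqref{two.eq}. The result is
\begin{align*}
F_m\le{}&Ce^{C\nu}G_{m+1}+C\sum_{i\le m}a_i2^{i-m}e^{\Lambda_1c(i,m)}F_{m+2}\\
&+C\sum_{i>m}a_i\big(F_{i+1}+2^{-\theta(i-m)/2}F_{m+1}\big).
\end{align*}
By \eqref{a.eq}, $a_i\le2c_ie^{c(i,m)}$. So \eqref{envelope.eq} and \eqref{E1.eq} give
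$$F_m\le Ce^{C\nu}G_{m+1}+C\gamma_mF_{m+2}+C\sum_{i>m}c_ie^{c(m,i)}F_{i+1},$$
and \eqref{three.pf1} follows from Proposition \ref{gronwall.prop}(a).

The coefficient of $V^\gamma_1$ in \eqref{three.pf1} does not depend on $\nu$, and $F_i\le\mu(B_i(x))^{-1/q}\|f\|_q$. Therefore Proposition \ref{gronwall.prop}(d) gives
$$F_m\le Ce^{C\nu}\Big(G_{m+1}+\sum_i\gamma_iG_{i+1}\Big).$$
Multiplying by $a_m$ and summing over $m$, we obtain \eqref{three.eq} with
$$\tilde a_{j+1}=Ce^{C\nu}(a_j+\|a\|_1\gamma_j).$$
Finally, $\|\tilde a\|_1\le Ce^{C\nu}$ by Proposition \ref{hat.prop}.\qed

\section{Sharpness}\label{sharp.sec}

In this section $X=\Rd$ and all weights are trivial. The first two examples are dyadic relatives of Hardy's averaging operator, whose spectrum is well known to depend on the exponent. Compare also Tessera's example for the Schur algebra \cite{Tessera}.

\begin{prop}\label{sharp.prop}
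\begin{itemize}
\item[(i)] Let $1<p<\infty$, $1\le t\le\infty$ and $t\ne p$. There are $\delta>0$ and operators $T_n$, $n\ge1$, with kernels $K_n$, such that
$$\|r_{K_n}\|_1\le8^dn,\qquad\beta_p(I-T_n)\ge\delta,\qquad\beta_t(I-T_n)\le e^{-\delta n}.$$
\item[(ii)] Let $1\le t<p<\infty$. There is an operator $T$, bounded on all unweighted Lebesgue spaces and with $|K(x,y)|\le C_d(1+|x-y|)^{-d}$, such that $I-T$ is invertible on $L^p$ but has no stability on $L^t$.
\item[(iii)] For every integer $R\ge1$ there is a kernel with $\|r_K\|_1\le2\cdot4^d$ such that $I-T$ has an inverse of norm at most $3$ on $L^1$, while $\beta_t(I-T)\le R^{-d(1-1/t)}$ for all $t>1$.
\item[(iv)] There is a kernel satisfying \eqref{RSS.eq} for which $s_2(T)\ne\sigma_2(T)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Suppose first that $t<p$, and choose $\lambda$ with $2^{-d/t}<\lambda<2^{-d/p}$. Put $Q_j=[2^j,2^{j+1})^d$ and
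$$K_n(x,y)=\lambda\sum_{j=0}^{n-1}2^{-jd}\chi_{Q_{j+1}}(x)\chi_{Q_j}(y),\qquad f_n=\sum_{j=0}^n\lambda^j\chi_{Q_j}.$$
The sequence $8^d\chi_{\{2,\dots,n+1\}}$ is a majorant of $K_n$. By Jensen's inequality, the norm of $T_n$ on $L^p$ is at most $\lambda2^{d/p}<1$. On the other hand, $(I-T_n)f_n=\chi_{Q_0}$ and $\|f_n\|_t\ge(\lambda2^{d/t})^n$. This proves (i) for $t<p$.

As $T_n$ is nilpotent, $I-T_n$ is invertible, and its stability bounds are the reciprocals of the norms of its inverse. For $t>p$ we may therefore transpose the kernels constructed for the pair $t'<p'$.

(ii) Take $\lambda=2^{-d/t}$ and sum over all $j\ge0$ in the kernel above. For each $1\le s\le\infty$ the norm of $T$ on $L^s$ is at most $\lambda2^{d/s}$, which is less than one for $s=p$. But $\|f_n\|_t^t=n+1$, while $(I-T)f_n=\chi_{Q_0}-\lambda^{n+1}\chi_{Q_{n+1}}$ has norm $2^{1/t}$ in $L^t$.

(iii) Let $\Omega_n=[n,n+1)\times[0,1)^{d-1}$ for $n<0$, and $\Omega_n=[nR,(n+1)R)\times[0,R)^{d-1}$ for $n\ge0$. Put
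$$e_n=\frac{\chi_{\Omega_n}}{|\Omega_n|},\qquad P_kf=\sum_{n\in\ZZ}e_{n+k}\int_{\Omega_n}f,\qquad T=P_0-P_1.$$
Then $|K(x,y)|\le\chi_{|x-y|<2}+R^{-d}\chi_{|x-y|<2R}$. The $P_k$ are contractions on $L^1$ with $P_kP_l=P_{k+l}$, so $I-T$ has the inverse $I-P_0+P_{-1}$. Finally, $(I-T)e_{-1}=e_0$, with $\|e_{-1}\|_t=1$ and $\|e_0\|_t=R^{-d(1-1/t)}$.

(iv) Take a real $\phi\in C_c^\infty((0,1)^d)$ with $\|\phi\|_2=1$. Let $\phi_n$ be its translate by $(n,0,\dots,0)$, and let $K(x,y)=\sum_{n\ge0}\phi_{n+1}(x)\phi_n(y)$. This kernel is bounded and Lipschitz and vanishes for $|x-y|\ge2$, so it satisfies \eqref{RSS.eq}. On $L^2$, $T$ is the orthogonal sum of a unilateral shift and a zero operator. Hence every $z$ with $0<|z|<1$ belongs to $\sigma_2(T)\setminus s_2(T)$.
\end{proof}

The majorant in (i) satisfies the second condition in \eqref{rates.eq} with $M=8^d(n+2)^\gamma$, so the exponent $1/\gamma$ there is also optimal. The kernels in (i) and (iii) are constant on products of unit lattice cubes, and the same computations apply to the corresponding matrices on $\Zd$. Thus the exponential growth and the restriction $p>1$ are necessary in Corollary \ref{matrix.cor} as well.

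\appendix

\section{Envelopes and a Gronwall inequality for regular sequences}

We use the notation of \eqref{nu.def} and \eqref{V.def}. Note that $b(j,i)=b(j,l)+b(l,i)$ for $j\le l\le i$.

\subsection{Envelopes}

\begin{prop}\label{hat.prop}
Let $a$ be nonnegative and summable. Then $\hat a$ is regular and $\nu(a)\le3\|a\|_1$. If $b\ge\hat a$ is regular and $b_j<1$, then
\begin{equation}\label{a.eq}
a_i\le2b_ie^{b(i,j)}\quad\text{for all }i\in\ZZ.
\end{equation}
In particular, $\|a\|_1\le2\nu(a)e^{\nu(a)}$.
\end{prop}

\begin{proof}
The first two assertions follow from \eqref{nu.def} and $\sum_l2^{-|l|}=3$. If $a_i\le1$, then $a_i\le\hat a_i\le b_i$. Otherwise $2^n\le a_i<2^{n+1}$ for some integer $n\ge0$, and $b_l=1$ for $|l-i|\le n$. Since $b_j<1$, we have $|i-j|>n$ and $b(i,j)\ge n$. This proves \eqref{a.eq}. For the last assertion, take $b=\hat a$ and any $j$ with $\hat a_j<1$, and sum over $i$.
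\end{proof}

\begin{prop}\label{envelope.prop}
Let $b$ be regular, $0<\epsilon\le1$ and $\Lambda\ge1$. There is a regular sequence $b^*\ge b$, called the \emph{$(\epsilon,\Lambda)$-envelope} of $b$, such that $\|b^*\|_1\le C_{\epsilon,\Lambda}\|b\|_1$ and
\begin{equation}\label{envelope.eq}
\sum_ib_ie^{\Lambda b(i,j)}2^{-\epsilon|i-j|}\le b_j^*\quad\text{whenever }b^*_j<1.
\end{equation}
\end{prop}

\begin{proof}
Let $\tau_j$ be the minimum of $1$ and the left side of \eqref{envelope.eq}. Then $\tau_j\ge b_j$. Put $\kappa=\epsilon\ln2/(4\Lambda)$, and let $Z$ be the union of all finite intervals $\mathcal I\subset\ZZ$ with $\sum_{l\in\mathcal I}b_l>\kappa\,\#\mathcal I$. A minimal cover of a finite subset of $Z$ by such intervals has overlap at most two. Hence $\#Z\le2\|b\|_1/\kappa$.

If $j\notin Z$, then $b(i,j)\le2\kappa|i-j|$ for all $i$, and so $\tau_j\le\sum_ib_i2^{-\epsilon|i-j|/2}$. Therefore
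$$\|\tau\|_1\le\Big(\frac2\kappa+\sum_l2^{-\epsilon|l|/2}\Big)\|b\|_1.$$
The sequence $b^*=\hat\tau\ge\tau$ has the required properties by Proposition \ref{hat.prop}.
\end{proof}

\subsection{A Gronwall inequality}

\begin{prop}\label{gronwall.prop}
Let $b$ be regular, let $\Lambda\ge0$, and write $V_\Lambda=V^b_\Lambda$. The following hold for nonnegative sequences $y$ and $g$.
\begin{itemize}
\item[(a)] For $j\le l$, $\sum_{j<i\le l}b_i\le2b(j,l)$. For $n\ge1$, both $b_jy_{j+n}$ and $(V_\Lambda(y_{\cdot+n}))_j$ are at most $2^n(V_\Lambda y)_j$.
\item[(b)] For $s\ge1$, $(V_\Lambda y)^s\le2^{s-1}V_{s(\Lambda+1)}(y^s)$.
\item[(c)] $V_\Lambda V_\Lambda y\le V_{\Lambda+1}y$.
\item[(d)] Let $\kappa\ge0$ and $J\in\ZZ\cup\{-\infty\}$, and suppose that $\sup_{i\ge j}y_i<\infty$ for every $j$. If $y_j\le g_j+\kappa(V_\Lambda y)_j$ for all $j\ge J$, then $y_j\le g_j+\kappa(V_{\Lambda+\kappa}g)_j$ for all $j\ge J$.
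\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from $b_{j\pm1}\le2b_j$ and $b(j,i)\le b(j,i+n)$ for $i>j$. For (b), observe that
$$\sum_{i>j}b_ie^{-b(j,i)}\le2\sum_{i>j}b_{i-1}e^{-b(j,i)}\le2\sum_{i>j}\int_{b(j,i-1)}^{b(j,i)}e^{-\xi}d\xi\le2,$$
and apply H\"older's inequality with the weights $b_ie^{-b(j,i)}$.

The sum of $b_{i_1}\cdots b_{i_{n-1}}$ over $j<i_1<\dots<i_{n-1}<i$ is at most $b(j,i)^{n-1}/(n-1)!$. Hence, for $n\ge1$,
$$(V_\Lambda^ny)_j\le\sum_{i>j}b_ie^{\Lambda b(j,i)}\frac{b(j,i)^{n-1}}{(n-1)!}\,y_i.$$
The case $n=2$ gives (c). In (d), iterating the hypothesis gives
$$y_j\le\sum_{k=0}^{n-1}\kappa^k(V_\Lambda^kg)_j+\kappa^n(V_\Lambda^ny)_j\quad\text{for }j\ge J.$$
By the preceding estimate, the last term tends to zero as $n\to\infty$, and $\sum_{k\ge1}\kappa^kV_\Lambda^kg\le\kappa V_{\Lambda+\kappa}g$.
\end{proof}

\end{document}
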